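\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\e}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}

\title{On replica symmetry in random graphs via edge exposure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $0<p\le r<1$ and condition the random graph $\cG(n,p)$ to have as many copies of a given $d$-regular graph as a typical $\cG(n,r)$. Does it then look like $\cG(n,r)$? Lubetzky and Zhao proved that it does exactly when $(r^d,h_p(r))$ is on the convex minorant of $x\mapsto h_p(x^{1/d})$, where $h_p$ is the binary relative entropy. Their proof rests on the large deviation principle of Chatterjee and Varadhan, and through it on the regularity lemma and on graph limits.

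We give a short self-contained proof of the full theorem, using finite matrices only. The large deviation principle is replaced by one inequality, which comes from exposing the edges in order and noting that every $4$-cycle has a last edge. Symmetry is broken by changing the weights at a single vertex of a constant matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns a question of Chatterjee and Varadhan~\cite{CV11} on the cause of a rare event in the Erd\H{o}s--R\'enyi random graph $\cG(n,p)$.
\begin{quote}
Suppose that $\cG(n,p)$ turns out to have as many triangles as one would expect at a higher density $r$. Are its edges then spread evenly with density $r$, or do they form some structure?
\end{quote}
The first outcome is known as \emph{replica symmetry} and the second as \emph{symmetry breaking}. After partial results in~\cite{CD10,CV11}, Lubetzky and Zhao~\cite{LZ15} found the boundary between the two, for triangles and for all regular graphs. Our aim is to prove their theorem from first principles.

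\subsection{Subgraph densities}

For graphs $H$ and $G$, let $t(H,G)$ be the fraction of maps $V(H)\to V(G)$ that send edges to edges. For a graph $G$ on $[n]=\{1,\dots,n\}$ and $s\in[0,1]$, put
\[
\delta_\square(G,s)=\frac1{n^2}\max_{A,B\subset[n]}\big|e_G(A,B)-s|A||B|\big|\,,
\]
where $e_G(A,B)$ counts the adjacent ordered pairs in $A\times B$. Let
\[
h_p(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}\qquad(0\le x\le1)\,.
\]

\begin{theorem}[{\cite[Theorem~1.1]{LZ15}}]\label{thm:main}
Let $H$ be a $d$-regular graph with $m$ edges, where $d\ge2$, and let $0<p\le r<1$. Take $G_n\sim\cG(n,p)$ and let $\cU_n$ be the event $t(H,G_n)\ge r^m$. Then the limit
\[
\phi=-\lim_{n\to\infty}\binom n2^{-1}\log\P(\cU_n)
\]
exists, and the following hold.
\begin{enumerate}[(i)]
\item Suppose that $(r^d,h_p(r))$ is on the convex minorant of $x\mapsto h_p(x^{1/d})$. Then $\phi=h_p(r)$, and for each $\e>0$ there is a $C>0$ such that, for all large $n$,
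\[
\P\big(\delta_\square(G_n,r)<\e\;\big|\;\cU_n\big)\ge1-e^{-Cn^2}\,.
\]
\item Suppose that it is not. Then $\phi<h_p(r)$, and there are $\e,C>0$ such that, for all large $n$,
\[
\P\Big(\inf_{0\le s\le1}\delta_\square(G_n,s)>\e\;\Big|\;\cU_n\Big)\ge1-e^{-Cn^2}\,.
\]
\end{enumerate}
For $d=2$, case (ii) is equivalent to $p<\big[1+(r^{-1}-1)^{1/(1-2r)}\big]^{-1}$, where the right-hand side is read as $(1+e^2)^{-1}$ at $r=\frac12$.
\end{theorem}

\begin{remark}
In~\cite{LZ15} the two bounds are written for all $n$. This has to be read as above: for small $n$ the event $\cU_n$ may be empty, and since $\delta_\square(G,r)\ge r/n^2$ for every $G$, the probability in (i) may be zero. There is no other obstruction. After decreasing $C$, the bounds hold at every $n$ for which the probability is defined and positive. In (ii), positivity can be arranged by decreasing $\e$, since a graph with an edge has $\delta_\square(G,s)\ge 1/(2n^2)$ for all $s$.
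\end{remark}

\subsection{Earlier proofs and the present one}

The proof in~\cite{LZ15} has two layers. The first is the large deviation principle of~\cite{CV11}, which relies on Szemer\'edi's regularity lemma, the compactness of the space of graphons and the lower semicontinuity of the entropy on that space. The second is a study of the resulting variational problem, by means of Finner's inequality~\cite{Fin92}, a three-block graphon involving two small scales, and a description of the convex minorant.

Variational formulas for such tails have since been derived in other ways, mostly in order to reach sparse graphs; see, e.g.,~\cite{CD16,Eld18,CoD20} and the entropy argument of Kozma and Samotij~\cite{KS23}. The work closest to ours is that of Dupuis and Medvedev~\cite{DM22}, who gave a short proof of the large deviation principle by the weak convergence method~\cite{DE97}. They expose the edges one at a time and apply the chain rule for relative entropy. They then compare the graph with its matrix of conditional edge probabilities, using a Bernstein-type inequality and a union bound over cuts, and pass to a limit in the compact space of graphons.

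We take the exposure and the chain rule from~\cite{DM22}. The comparison, however, needs only a fourth moment that is evident on inspection, and no limit object is needed at all. Selecting one outcome that is at least as good as the average gives the following inequality, which is the only upper bound we require in place of the large deviation principle. The notation is defined in \S\ref{sec:weighted}.

\begin{theorem}\label{thm:approx}
Let $0<p<1$, let $\cA$ be a nonempty family of graphs on $[n]$, and let $G_n\sim\cG(n,p)$. There are a graph $\Gamma\in\cA$ and a weighted graph $W$ on $[n]$ with
\[
h_p(W)+\sqrt n\,\norm{\Gamma-W}_\square^4\le-\frac2{n^2}\log\P(G_n\in\cA)+\frac6{\sqrt n}\,.
\]
\end{theorem}

The existence of $\phi$ follows because a matrix $W$ found at one value of $n$ can be blown up to serve at all larger values.

The second layer also becomes shorter. Both phases are read off the sign of a single function $g$ on $[0,1]$. When $g\ge0$ we use Finner's inequality, which is the central idea of~\cite{LZ15}, in the tangent-line form given by Zhao~\cite[\S\S3--4]{Zha17}. When $g(z)<0$ we give one vertex of a nearly constant matrix the weight $z$, and expand to first order. (Two-block graphons with one small block are familiar from the much finer results of~\cite{KRRS18,LIKNY26} on exact optimizers.) Beyond elementary analysis, the only result used without proof is Chernoff's bound for the binomial distribution. We do not treat the companion results of~\cite{LZ15} on eigenvalues, exponential random graphs and hypergraphs.

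\subsection{Organization}
In \S\ref{sec:exposure} we prove Theorem~\ref{thm:approx} and deduce that the rate $\phi$ exists. In \S\ref{sec:phase} we prove Theorem~\ref{thm:main}. The appendix contains two facts from calculus about the function $g$.

\section{Weighted graphs and edge exposure}\label{sec:exposure}

\subsection{Weighted graphs}\label{sec:weighted}

A \emph{weighted graph} on $[n]$ is a symmetric $n\times n$ matrix $W$ with entries in $[0,1]$; the diagonal need not vanish. We identify a graph with its adjacency matrix and a number with the corresponding constant matrix. With $(x_a)_{a\in V(H)}$ independent and uniform on $[n]$, set
\[
t(H,W)=\E\prod_{ab\in E(H)}W_{x_ax_b}\,,\qquad h_p(W)=\frac1{n^2}\sum_{i,j}h_p(W_{ij})\,.
\]
For a real $n\times n$ matrix $M$ and $q\ge1$, set
\[
\norm M_q=\Big(\frac1{n^2}\sum_{i,j}|M_{ij}|^q\Big)^{1/q}\,,\qquad
\norm M_\square=\frac1{n^2}\max_{u,w\in[0,1]^n}|u^{\mathsf T}Mw|\,.
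\]
Clearly $\norm M_\square\le\norm M_1$. The maximum is attained at $\{0,1\}$-vectors, so $\delta_\square(G,s)=\norm{G-s}_\square$.

We shall use the standard counting inequality (see~\cite{LS06}): for weighted graphs $W,W'$ on $[n]$,
\begin{equation}\label{eq:count}
|t(H,W)-t(H,W')|\le m\norm{W-W'}_\square\,.
\end{equation}
To see it, replace $W$ by $W'$ on one edge $ab$ of $H$ at a time. Once all variables other than $x_a,x_b$ are fixed, the factors from the other edges multiply to $u(x_a)w(x_b)$ for some $u,w\in[0,1]^n$. So each replacement changes the density by at most $\norm{W-W'}_\square$.

\subsection{Exposing the edges}

Let $\mu$ be the law of $\cG(n,p)$. For a family $\cA$ of graphs on $[n]$, write
\[
R(\cA)=-\frac2{n^2}\log\mu(\cA)\in[0,\infty]\,.
\]
We regard $\cU_n$ as such a family.

Let $G$ be a random graph on $[n]$ with an arbitrary law $\nu$. Fix an ordering of the $\binom n2$ pairs. For each pair $e=ij$, let $Q_e=Q_{ij}=Q_{ji}$ be the conditional probability that $G_e=1$, given the values $G_{e'}$ at all earlier pairs $e'$. Set $Q_{ii}=p$. Thus $Q$ is a random weighted graph. Write $D(\nu\,\|\,\mu)=\E\log(\nu(G)/\mu(G))$ for the relative entropy.

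\begin{lemma}\label{lem:expose}
For every $\nu$,
\[
\E\,h_p(Q)=\frac2{n^2}D(\nu\,\|\,\mu)\qquad\text{and}\qquad\E\,\norm{G-Q}_\square^4\le\frac6n\,.
\]
\end{lemma}

\begin{proof}
Writing $\nu(G)$ as a product of conditional probabilities, we have almost surely
\[
\log\frac{\nu(G)}{\mu(G)}=\sum_e\Big(G_e\log\frac{Q_e}p+(1-G_e)\log\frac{1-Q_e}{1-p}\Big)\,,
\]
with $0\log0=0$. Given the earlier pairs, the summand for $e$ has mean $h_p(Q_e)$. Each pair occurs twice in $Q$ and $h_p(p)=0$, so the identity follows.

Next let $M=G-Q$. Since $M$ is symmetric, its operator norm is at most $(\tr M^4)^{1/4}$, and hence
\[
n^4\norm M_\square^4\le\tr M^4=\sum_{i,j,k,l}M_{ij}M_{jk}M_{kl}M_{li}\,.
\]
If $i,j,k,l$ are distinct, let $e$ be the last of the four pairs $ij,jk,kl,li$. Given the pairs before $e$, the factor $M_e$ has mean zero and the other three factors are determined. So the term has mean zero. There are at most $6n^3$ other terms, and each is at most $1$.
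\end{proof}

That $4$-cycles control the cut norm is a basic fact of quasirandomness~\cite{CGW89}; see also~\cite[\S7.1]{BCLSV08}. The point here is that the computation requires no independence between the edges.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:approx}}}]
Let $\nu=\mu(\,\cdot\mid\cA)$, so that $D(\nu\,\|\,\mu)=-\log\mu(\cA)$. By Lemma~\ref{lem:expose}, the random variable $h_p(Q)+\sqrt n\,\norm{G-Q}_\square^4$ has mean at most $R(\cA)+6/\sqrt n$. Let $(\Gamma,W)$ be an outcome of $(G,Q)$ at which it does not exceed its mean.
\end{proof}

Both terms on the left in Theorem~\ref{thm:approx} are nonnegative, so together with~\eqref{eq:count} it gives the following.

\begin{corollary}\label{cor:approx}
Let $\cA_n\subset\cU_n$, and suppose that $R(\cA_n)$ stays bounded as $n\to\infty$ along some sequence. Along that sequence there are $\Gamma_n\in\cA_n$ and weighted graphs $W_n$ with
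\[
\norm{\Gamma_n-W_n}_\square\to0\,,\qquad t(H,W_n)\ge r^m-o(1)\,,\qquad h_p(W_n)\le R(\cA_n)+o(1)\,.
\]
\end{corollary}

\subsection{The large deviation rate}

We now obtain the variational formula of~\cite{CV11} in a finite form. One direction is the usual change of measure. The other uses the corollary and, as in~\cite{CV11}, a small push of all weights towards $1$.

\begin{proposition}\label{prop:rate}
The limit $\phi$ in Theorem~\ref{thm:main} exists, and
\begin{equation}\label{eq:phi}
\phi=\lim_{n\to\infty}R(\cU_n)=\inf\{h_p(W):t(H,W)>r^m\}\,,
\end{equation}
where $W$ ranges over weighted graphs of all sizes.
\end{proposition}

\begin{proof}
Call the infimum $\phi_0$; it is finite since $W=1$ is allowed. As $\binom n2\sim n^2/2$, it suffices to show that $R(\cU_n)\to\phi_0$.

Fix $W$ on $[k]$ with $t(H,W)>r^m$. Let $\nu$ be the law under which the pairs $ij$ of $[n]$ are edges independently with probabilities $W_{ij}$, the indices being read modulo $k$. Then $Q$ is deterministic and agrees with this blow-up of $W$ off the diagonal, so $t(H,Q)\to t(H,W)$ and $h_p(Q)\to h_p(W)$. By Lemma~\ref{lem:expose} and~\eqref{eq:count}, $t(H,G)-t(H,Q)\to0$ in probability, whence $\nu(\cU_n)\to1$. For large $n$, let $L$ equal $1/\mu(\cU_n)$ on $\cU_n$ and $1$ elsewhere. By Jensen's inequality,
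\[
\nu(\cU_n)\log\frac1{\mu(\cU_n)}-D(\nu\,\|\,\mu)=\E\log\frac{L(G)\mu(G)}{\nu(G)}\le\log\sum_{\Gamma}L(\Gamma)\mu(\Gamma)\le\log2\,.
\]
Thus $\nu(\cU_n)R(\cU_n)\le h_p(Q)+o(1)$, and we conclude that $\limsup R(\cU_n)\le\phi_0$.

Conversely, take $W_n$ from Corollary~\ref{cor:approx} with $\cA_n=\cU_n$. Fix $0<\eta<1$ and let $W_n'=(1-\eta)W_n+\eta$. For $w_1,\dots,w_m\in[0,1]$, expanding the product shows that
\[
\prod_i\big((1-\eta)w_i+\eta\big)\ge\eta^m+(1-\eta^m)\prod_iw_i\,.
\]
Hence $t(H,W_n')\ge\eta^m+(1-\eta^m)r^m-o(1)$, which exceeds $r^m$ for large $n$. By the convexity of $h_p$,
\[
\phi_0\le h_p(W_n')\le h_p(W_n)+\eta h_p(1)\le R(\cU_n)+\eta h_p(1)+o(1)\,.
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\section{The phase diagram}\label{sec:phase}

Define
\begin{equation}\label{eq:g}
\lambda=\frac{h_p'(r)}{d\,r^{d-1}}\ge0\,,\qquad g(x)=h_p(x)-h_p(r)-\lambda(x^d-r^d)\qquad(0\le x\le1)\,.
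\end{equation}
Then $g(x)$ is the height of the curve $y\mapsto h_p(y^{1/d})$, at $y=x^d$, above its tangent at $y=r^d$. An interior point of the curve is on the convex minorant exactly when some line through that point stays below the curve, and by differentiability such a line must be the tangent. Therefore \emph{case (i) of Theorem~\ref{thm:main} is the case $g\ge0$.}

\subsection{Replica symmetry}

We begin with the special case of Finner's inequality~\cite{Fin92} that was brought to this problem in~\cite{LZ15}, together with its usual proof.

\begin{lemma}\label{lem:holder}
Every weighted graph $W$ satisfies $t(H,W)\le\norm W_d^m$.
\end{lemma}

\begin{proof}
For $S\subset V(H)$, let $\E_S$ denote averaging over $(x_a)_{a\in S}$, and put
\[
\Pi_S=\prod_{ab\in E(H)}\big(\E_S\,W_{x_ax_b}^d\big)^{1/d}\,.
\]
For $c\notin S$, only the $d$ factors of the edges at $c$ involve $x_c$, so H\"older's inequality gives $\E_{\{c\}}\Pi_S\le\Pi_{S\cup\{c\}}$. Adding the vertices one by one, we get $t(H,W)=\E\,\Pi_\emptyset\le\Pi_{V(H)}=\norm W_d^m$.
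\end{proof}

\begin{lemma}\label{lem:stable}
Suppose that $g\ge0$. If weighted graphs $W_n$, of any sizes, satisfy $t(H,W_n)\ge r^m-o(1)$ and $h_p(W_n)\le h_p(r)+o(1)$, then $h_p(W_n)\to h_p(r)$ and $\norm{W_n-r}_1\to0$.
\end{lemma}

\begin{proof}
Let $X_n\in[0,1]$ be a uniformly chosen entry of $W_n$. Since $h_p$ and $|x-r|$ are continuous on $[0,1]$, it suffices to show that every subsequential limit $X$ of $X_n$ in distribution equals $r$ almost surely. We have $\E\,h_p(X)\le h_p(r)$ by assumption and $\E X^d\ge r^d$ by Lemma~\ref{lem:holder}. Hence
\[
0\le\E\,g(X)=\big(\E\,h_p(X)-h_p(r)\big)-\lambda\big(\E X^d-r^d\big)\le0\,,
\]
so $g(X)=0$ almost surely and $\lambda(\E X^d-r^d)=0$. If $r=p$, then $g=h_p$ vanishes only at $r$ and we are done. Otherwise $\lambda>0$ and $\E X^d=r^d$. By Lemma~\ref{lem:zeros}, $X$ takes at most one value other than $r$, and $\E X^d=r^d$ forces that value to have probability zero.
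\end{proof}

\subsection{Symmetry breaking}

\begin{lemma}\label{lem:break}
If $g(z)<0$ for some $z\in[0,1]$, then some weighted graph $W$ has $t(H,W)>r^m$ and $h_p(W)<h_p(r)$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $2g(z)+\eta h_p'(r)<0$, and let
\[
c=\eta-\frac{2(z^d-r^d)}{d\,r^{d-1}}\,.
\]
For large $k$, let $W$ be the $k\times k$ matrix with $z$ throughout its first row and column and $r+c/k$ elsewhere. The graph $H$ has $2m/d$ vertices. A random map $V(H)\to[k]$ sends exactly one of them to $1$ with probability $2m/(dk)+O(k^{-2})$, and more than one with probability $O(k^{-2})$. Therefore
\begin{align*}
t(H,W)&=r^m+\frac1k\Big(mr^{m-1}c+\frac{2m}d\,r^{m-d}(z^d-r^d)\Big)+O(k^{-2})
=r^m+\frac{mr^{m-1}\eta}k+O(k^{-2})\,,\\
h_p(W)&=h_p(r)+\frac{c\,h_p'(r)+2\big(h_p(z)-h_p(r)\big)}k+O(k^{-2})
=h_p(r)+\frac{2g(z)+\eta h_p'(r)}k+O(k^{-2})\,.
\end{align*}
Any sufficiently large $k$ will do.
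\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
The limit exists by Proposition~\ref{prop:rate}. In each part, let $\cB_n$ consist of the graphs in $\cU_n$ that fail the asserted condition on $\delta_\square$. Since
\[
\P(\cB_n\mid\cU_n)=\exp\Big(-\frac{n^2}2\big(R(\cB_n)-R(\cU_n)\big)\Big)
\]
and $R(\cU_n)\to\phi$, the exponential bound will follow once we show that $\liminf R(\cB_n)>\phi$.

For Part (i), suppose that $g\ge0$. Taking constants $W\downarrow r$ in~\eqref{eq:phi} gives $\phi\le h_p(r)$. Lemma~\ref{lem:stable}, applied to a minimizing sequence in~\eqref{eq:phi}, then gives $\phi=h_p(r)$. Now fix $\e>0$ and suppose that $R(\cB_n)\le h_p(r)+o(1)$ along a subsequence. Corollary~\ref{cor:approx} provides $\Gamma_n\in\cB_n$ and $W_n$, and Lemma~\ref{lem:stable} applies to $W_n$. Thus
\[
\e\le\delta_\square(\Gamma_n,r)\le\norm{\Gamma_n-W_n}_\square+\norm{W_n-r}_1\to0\,,
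\]
a contradiction.

For Part (ii), Lemma~\ref{lem:break} and~\eqref{eq:phi} give $0\le\phi<h_p(r)$, and in particular $p<r$. Choose $\rho\in(p,r)$ with $h_p(\rho)>\phi$, and then $\e>0$ with $(\rho+\e)^m+m\e<r^m$. If $\Gamma\in\cB_n$, then $\delta_\square(\Gamma,s)\le\e$ for some $s\in[0,1]$, the infimum being attained by continuity. By~\eqref{eq:count} we have $s^m\ge r^m-m\e$, so $s>\rho+\e$. Hence $\Gamma$ has at least $(s-\e)n^2/2\ge\rho\binom n2$ edges. Chernoff's bound $\P(\mathrm{Bin}(N,p)\ge\rho N)\le e^{-Nh_p(\rho)}$, valid for $p\le\rho\le1$, now gives $\liminf R(\cB_n)\ge h_p(\rho)>\phi$.

The formula for $d=2$ is Lemma~\ref{lem:d2}.
\end{proof}

\appendix

\section{The tangent to $h_p(x^{1/d})$}\label{app:tangent}

Throughout, $g$ and $\lambda$ are as in~\eqref{eq:g}.

\begin{lemma}\label{lem:zeros}
If $g\ge0$, then $g$ has at most two zeros in $[0,1]$.
\end{lemma}

\begin{proof}
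Since $g'(0+)=-\infty$ and $g'(1-)=+\infty$, neither endpoint is a zero. Every zero of $g$ is therefore an interior minimum, and so a zero of $g'$. By Rolle's theorem, three zeros of $g$ would give five zeros of $g'$ and four of $g''$. But
\[
x(1-x)g''(x)=1-\lambda d(d-1)\,x^{d-1}(1-x)
\]
has at most two zeros in $(0,1)$, because $x^{d-1}(1-x)$ first increases strictly and then decreases strictly.
\end{proof}

For $d=2$, the condition $g\ge0$ reduces to the sharp quadratic lower bound on binary relative entropy, known from~\cite{Hoe63,OW05}. We include the proof, which uses the same reflection $x\mapsto1-x$ as~\cite{LZ15}. For $0<x<1$ let
\[
b(x)=\frac1{1-2x}\log\frac{1-x}x=2\sum_{j\ge0}\frac{(1-2x)^{2j}}{2j+1}\,,
\]
with $b(\frac12)=2$. The series shows that $b(x)$ is an increasing function of $|1-2x|$.

\begin{lemma}\label{lem:d2}
If $d=2$, then $g$ takes a negative value if and only if $p<\big(1+e^{b(r)}\big)^{-1}$.
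\end{lemma}

\begin{proof}
Let $\beta=\log\frac{1-p}p$, so that the stated condition is $\beta>b(r)$. From $h_p'(x)=\beta-(1-2x)b(x)$ we get $\lambda=b(r)+(\beta-b(r))/(2r)$, and then
\[
g(x)=F(x)-\frac{\beta-b(r)}{2r}\,(x-r)^2\,,\qquad\text{where}\quad F(x)=\int_r^x(1-2y)\big(b(r)-b(y)\big)\,dy\,.
\]
Indeed, both sides vanish at $r$ and have the same derivative. The integrand is odd about $\frac12$, so $F(x)=F(1-x)$. On $[0,\frac12]$ the function $F$ decreases up to $\min\{r,1-r\}$ and increases from there on. Hence $F\ge0$ and $F(r)=F(1-r)=0$.

If $\beta\le b(r)$, it follows that $g\ge0$. If $\beta>b(r)$ and $r\ne\frac12$, then $g(1-r)<0$. Finally, if $\beta>b(r)$ and $r=\frac12$, then $g(r)=g'(r)=0$ and $g''(r)=4-2\beta<0$, so $g$ is negative at points near $r$.
\end{proof}

\end{document}
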